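# Pair production of extra quarks at the Large Hadron Collider to all orders in the width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for broad vector-like quarks (VLQs) insert the width into tree-level diagrams, neglecting loops as large as the effect under study. We compute the pair production and decay of a VLQ to all orders in its width-to-mass ratio $\Gamma/M$, in the limit where the width is shared among many channels. The calculation is at leading order in QCD, with massless decay products. The error is then governed by the largest partial width instead of the total one. We give gauge-invariant amplitudes in closed form for quark annihilation and gluon fusion, on and off resonance, and reduce the annihilation cross-section to a two-fold integral. Far below the resonance, the exact signal in every partonic channel is $[\pi\cos\theta/(\pi+\theta)]^2$ times its value in the complex mass scheme, where $\tan\theta=\Gamma/M$. This factor is 0.69 for $\Gamma/M=0.4$.

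## 1 Introduction

Vector-like quarks appear in many extensions of the Standard Model (SM). Searches for their pair production at the Large Hadron Collider (LHC) usually rely on the Narrow Width Approximation (NWA). Moretti, O'Brien, Panizzi and Prager [1] tested this approximation for a top partner $T$ by simulating all tree-level topologies with a Breit–Wigner propagator, up to $\Gamma/M=0.4$. They found large departures from it. They also noted that precision data restrict the SM partial widths to a few per cent of $M$, so that a broad $T$ calls for further decay channels or further VLQs.

Later work has kept the tree-level description of the width [2–4], with gauge invariance ensured by the complex mass (CM) scheme [5]. For single production, the line shapes in different schemes differ by up to 50% at $\Gamma/M=0.3$–$0.5$ [3]. The $T$ self-energy has been resummed in the propagator [6]. Vertices compatible with a resummed propagator can be built from Ward identities [7,8], most recently for heavy neutrinos by Shen and Gurrola [9], but these identities leave the transverse vertices undetermined. We know of no calculation of VLQ pair production that remains controlled when $\Gamma/M$ is not small.

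This paper supplies one, for a width built up from many channels. Two of its ideas are borrowed. The fermion-loop scheme for $W$ and $Z$ bosons [10] combines resummed propagators with the vertices generated by the same loop. In the large-$N_F$ model of the top quark [11,12], the one-loop self-energy is exact, and it has been used to resum the $\rho$ parameter. For on-shell quarks, the loops that we need are also contained in the one-loop weak corrections to $t\bar t$ production [13]. Our contribution is the all-order solution of the four-body production process, with the off-shell gluon vertices in closed form, and its consequences.

Section 2 defines the limit and identifies the surviving diagrams. Section 3 relates the parameters to the mass and width. Sections 4 and 5 treat quark annihilation and gluon fusion, Section 6 compares the results with the tree-level ones, and Section 7 concludes.

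## 2 Setup

### 2.1 Definitions

For $M\gg m_t$, the $W$ and $Z$ bosons in $T$ decays can be replaced by Goldstone bosons [14]. We therefore take

$$
\mathcal L=\bar T(i\gamma\!\cdot\! D-M_0)T+\sum_{i=1}^N\Big[\bar q_i\,i\gamma\!\cdot\! D\,q_i+|\partial\phi_i|^2-y_i\,(\bar T_Rq_i\phi_i+{\rm h.c.})\Big].
\tag{1}
$$

Each channel has its own massless left-handed quark $q_i$ and massless complex colourless scalar $\phi_i$. Scalar self-couplings are neglected. For a singlet $T$ mixing with the top quark, two of the channels are $Wb$ and the sum of $Zt$ and $Ht$. The opposite chirality gives the mirror image of (1), and hence identical parity-even observables.

We define

$$
a=\frac{\sum_iy_i^2}{32\pi^2},\qquad B_i=\frac{y_i^2}{\sum_jy_j^2},\qquad \eta=a\max_iB_i .
\tag{2}
$$

The $B_i$ are the branching ratios. At lowest order $\pi a=\Gamma/M$, and $\pi\eta$ is the largest partial width divided by $M$. In this paper **"exact" means to all orders in $a$, and at leading order in $\eta$ and $\alpha_s$.**

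The final state is $(q_i\phi_i)(\bar q_j\phi_j^\dagger)$. The two pairs have momenta $p_1,p_2$, the quark and antiquark have momenta $n_1,n_2$, and we set $k=p_1+p_2$ and $s=k^2$. As in [1], $\sigma_S$ denotes the full signal, including singly resonant and non-resonant topologies. Amplitudes for the real fields $H$ and $Z$ follow by adding the two assignments of the bosons.

We use two-component spinors. With $v^\pm=v^0\pm v^3$, $v_\perp=v^1+iv^2$ and $v_\perp^*=v^1-iv^2$, let

$$
\hat v=\begin{pmatrix}v^-&-v_\perp^*\\-v_\perp&v^+\end{pmatrix},\qquad
\check v=\begin{pmatrix}v^+&v_\perp^*\\ v_\perp&v^-\end{pmatrix},\qquad \hat v\check v=v^2 .
$$

The matrix units are $e_{mn}$, and the light-quark propagator is $G_0(n)=\hat n/n^2$. The external spinors obey $uu^\dagger=\hat n_1$ and $vv^\dagger=\hat n_2$.

### 2.2 The signal to all orders in the total width

The exact signal is given by the QCD tree diagrams with one insertion of

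$$
\mathcal L_{\rm eff}=-32\pi^2\sum_{i,j}\sqrt{B_iB_j}\,(q_i\phi_i)^\dagger\,\mathcal K^{-1}(q_j\phi_j),
\tag{3}
$$

$$
\mathcal K=z_0\hat P+2\int\frac{[d\ell]}{\ell^2}\,(\check P+\check\ell)^{-1}-m^2\check P^{-1}.
\tag{4}
$$

Here $P=iD=i\partial+A$, with $g_s$ absorbed in $A$, and $[d\ell]=d^d\ell/(i\pi^{d/2})$ with $d=4-2\epsilon$. In terms of bare parameters, $z_0=1/a$ and $m^2=M_0^2/a$.

To see this, note that at every Yukawa vertex the channel label passes from a quark to a scalar. The $q$ and $\phi$ propagators of any diagram thus form continuous lines of fixed label.

- A closed line with $2n$ vertices carries $\sum_iy_i^{2n}\le(32\pi^2)^na\,\eta^{n-1}$. Only $n=1$ survives. This is the quark–scalar bubble, with any number of gluons attached to the quark.
- The four outgoing particles are the ends of two open lines. The lowest order, $y_iy_j$, is reached when each line joins a quark to a scalar through one vertex. Each further pair of vertices costs a factor $\eta$.
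- For $i=j$, the two quarks can instead be joined by a line without Yukawa vertices. That line is tied to the rest of the diagram only by gluons, which costs extra powers of $g_s$. The same holds for closed chains of $T$ propagators and bubbles, and for pure quark loops.

What remains is one $T$ line, carrying any number of bubbles. Eliminating $T_L$ gives the $T_R$ kernel $\hat P-M_0^2\check P^{-1}$, and adding the bubble turns it into $a\mathcal K$. Eliminating $T_R$ then sums the bubbles and gives (3). Since $\mathcal K$ depends on the gluon only through $P$, the result is gauge invariant at any width.

The result is also useful when there are few channels. A one-loop graph with poles in both $p_1^2$ and $p_2^2$ has its loop in the production subgraph, on a $T$ propagator, or in a decay. The first two cases are bubbles, which we keep. In the third, the fermion arrows allow only a wave-function factor of $q_i$ or $\phi_i$, which is absorbed in $y_i$. The omitted one-loop Yukawa graphs therefore do not correct the double pole, for any $N$.

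### 2.3 Tools

Without gluons the bubble equals $\hat p\,[1/\epsilon+2-\ln(-p^2)]$, in the $\overline{\rm MS}$ normalisation. Setting $z_0+1/\epsilon+2=\ln\Lambda^2$ gives the propagator of the large-$N_F$ model [11,12]:

$$
G(p)=\frac{\check p}{\mathcal D(p^2)},\qquad \mathcal D(p^2)=p^2L(p^2)-m^2,\qquad L(p^2)=\ln\frac{\Lambda^2}{-p^2-i0}.
\tag{5}
$$

For one gluon of polarisation $\varepsilon$ and momentum $q=p'-p$, the kernel is

$$
U(p',p;\varepsilon)=V(p',p;\varepsilon)+m^2G_0(p')\check\varepsilon\,G_0(p),
\qquad
V=z_0\hat\varepsilon-2\!\int\!\frac{[d\ell]}{\ell^2}G_0(\ell+p')\check\varepsilon\,G_0(\ell+p).
\tag{6}
$$

Feynman parameters, on a simplex of area $1/2$, give

$$
V=-\hat\varepsilon\Big[3+2\!\int\! d^2x\,\ln\frac{\Delta}{\Lambda^2}\Big]+2\!\int\! d^2x\,\frac{\hat Q_1\check\varepsilon\,\hat Q_2}{\Delta},
\tag{7}
$$

where $Q_1=x_0p'+x_2q$, $Q_2=x_0p-x_1q$ and $\Delta=-x_0x_1p'^2-x_0x_2p^2-x_1x_2q^2-i0$. Cancelling propagators in (6) gives the Ward identity

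$$
V(p',p;q)=\hat p'L(p'^2)-\hat pL(p^2).
\tag{8}
$$

For a real gluon, $q^2=\varepsilon\cdot q=0$. Put $x_1=(1-x_0)w$ and integrate over $x_0$. This leaves the elementary integral

$$
V=\int_0^1\!dw\left\{[L(P_w)-1]\,\hat\varepsilon-\frac{[\hat p'+(1-w)\hat q]\,\check\varepsilon\,[\hat p-w\hat q]}{P_w+i0}\right\},
\qquad P_w=wp'^2+(1-w)p^2 .
\tag{9}
$$

**Triangle integrals.** We use units $s=1$ and write $\bar\alpha=1-\alpha$, $\bar\beta=1-\beta$ and

$$
\mu_1=p_1^2=\alpha\beta,\quad \mu_2=p_2^2=\bar\alpha\bar\beta,\quad \kappa=1-\mu_1-\mu_2,\quad \lambda=\kappa^2-4\mu_1\mu_2=(\alpha-\beta)^2 .
$$

The physical region is $0<\beta<\alpha<1$. We abbreviate $L_i=L(\mu_i)$, $\mathcal D_i=\mathcal D(\mu_i)$ and $L_s=L(s)$. With $\delta=x_0x_1\mu_1+x_0x_2\mu_2+x_1x_2$, define

$$
I_n=\int d^2x\,\frac{x_0^n}{\delta},\qquad \Omega=3+2\int d^2x\,\ln\delta .
$$

The scalar triangle is known [15]:

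$$
I_0=\frac{2\,{\rm Li}_2(\alpha)-2\,{\rm Li}_2(\beta)+\ln(\alpha\beta)\ln(\bar\alpha/\bar\beta)}{\alpha-\beta}.
\tag{10}
$$

For the others, let $X_i=\int d^2x\,x_i/\delta$. Apply Gauss's theorem to $\ln\delta$, using the fields $\partial_2-\partial_0$, $\partial_1-\partial_0$ and the radial field centred at $x_0=1$. This gives

$$
X_1=\Omega-\ln\mu_1-\mu_2I_1,\qquad X_2=\Omega-\ln\mu_2-\mu_1I_1,\qquad \Omega=\mu_1X_1+\mu_2X_2 .
$$

Together with $I_1+X_1+X_2=I_0$, these determine $I_1$ and $\Omega$. Applying the two constant fields to $x_0\ln\delta$ gives the same linear system, with $I_n\to I_{n+1}$ and $\ln\mu_i\to(\ln\mu_i+1-\Omega)/2$. Hence

$$
\lambda I_1=\kappa I_0+\mathcal N,\qquad
2\Omega=I_0-\kappa I_1+\ln\mu_1\mu_2,\qquad
\lambda I_2=\kappa I_1+\tfrac12\mathcal N+1-\Omega,
\tag{11}
$$

where $\mathcal N=(1+\mu_1-\mu_2)\ln\mu_1+(1-\mu_1+\mu_2)\ln\mu_2$. We also need

$$
f(x,y)=\frac{\ln(x/y)}{x-y},\qquad
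j(x,y)=\int_0^1\frac{z(1-z)\,dz}{zx+(1-z)y}=\frac{x+y-2xy\,f(x,y)}{2(x-y)^2}.
$$

## 3 Benchmarks and constraints

We define the mass and width by the complex pole $s_p=M^2-iM\Gamma$, and set $\gamma=\Gamma/M=\tan\theta$. Our benchmark is the tree-level CM scheme with the same pole and with couplings fixed by $y_i^2M/32\pi=B_i\Gamma$. It amounts to replacing (4) by

$$
\mathcal K_{\rm CM}=\frac\pi\gamma\big(\hat P-s_p\check P^{-1}\big).
\tag{12}
$$

### 3.1 How large can the width be?

Write $p^2=-\Lambda^2e^{\xi+i\psi}$, so that the physical sheet is $|\psi|<\pi$. For $\psi\ne0$, the equation $\mathcal D=0$ becomes

$$
\xi=-\psi\cot\psi,\qquad m^2=-\Lambda^2e^{\xi}\,\psi/\sin\psi .
$$

Since $m^2>0$, there are no complex zeros on the physical sheet. The resonance lies on the second sheet, at $\psi=-(\pi+\theta)$, and

$$
\ln\frac{\Lambda^2}{|s_p|}=(\pi+\theta)\cot\theta,\qquad m^2=|s_p|\,\frac{\pi+\theta}{\sin\theta}.
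\tag{13}
$$

These relations fix both parameters of (4) in terms of $M$ and $\Gamma$.

The remaining zero, at $\psi=0$, is the known Landau ghost [11,12], with $-p^2>\Lambda^2$. No $T$ propagator lies inside a loop in (3), so no prescription for the ghost is needed when $s\ll\Lambda^2$. Even for $\gamma=0.5$ one has $\Lambda\simeq37|s_p|^{1/2}$. For a TeV-scale $T$, the solution thus covers all the widths and energies considered in [1].

## 4 Extra $T$ quark production in quark annihilation

### 4.1 Large width effects on the signal at parton level

We take incoming quarks that are not among the $q_i$, as is the case for third-generation mixing. Otherwise (3) generates additional tree diagrams. Up to an overall factor, the amplitude is $u^\dagger Hv$, with

$$
H=G(p_1)U(p_1,-p_2;\varepsilon)G(-p_2)+\check\varepsilon\,G_0(n_1-k)G(-p_2)+G(p_1)G_0(k-n_2)\check\varepsilon .
\tag{14}
$$

In the rest frame of $k$, choose $(p_1^+,p_1^-)=(\alpha,\beta)$ and $(p_2^+,p_2^-)=(\bar\alpha,\bar\beta)$. Integrating over the production angle leaves a sum over the three polarisations $\check\varepsilon=\sqrt2e_{12},\ \sqrt2e_{21},\ \sigma_3$.

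**The vertex.** The first term of (7) is $\hat\varepsilon(L_s-\Omega)$. For $\check\varepsilon\propto e_{12}$, the second term contains $Q_1^-Q_2^+=-(\delta+x_0\bar\alpha\beta)$. For $\check\varepsilon=\sigma_3$ it contains $Q_1^\mp Q_2^\mp$, whose integrals are fixed by (8). We obtain $V=v_T\hat\varepsilon$ in the first case, and $V=\hat\varepsilon\,{\rm diag}(v_L,v_L|_{\alpha\leftrightarrow\beta})$ in the second, where

$$
v_T=L_s-\Omega-1-2\bar\alpha\beta I_1,\qquad
v_L=2(L_s-\Omega)-\beta L_1-\bar\beta L_2 .
\tag{15}
$$

The polarisation $e_{21}$ follows from $e_{12}$ by exchanging $\alpha\leftrightarrow\beta$.

**The decay angles.** Put $n_1^+=z\alpha$ and $n_1^-=(1-z)\beta$. The decay average, denoted by an overline, is uniform in $z$ and in the azimuth. Moreover,

$$
\varrho\equiv(n_1-k)^2=z\bar\alpha+(1-z)\bar\beta .
$$

Call $Y$ the second term of (14), and decompose it as

$$
u^\dagger Y=u^\dagger Y_0+\rho^\dagger,\qquad Y_0=2\hat p_1^{-1}\,\overline{\hat n_1Y}.
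$$

Because $\overline{\hat n_1}=\hat p_1/2$, the remainder satisfies $\overline{u\rho^\dagger}=0$ and interferes with nothing. We treat the third term of (14) in the same way.

After the azimuthal average, the nonzero entries are as follows:

- $\hat n_1e_{12}(\hat n_1-1)$ has the $(1,2)$ entry $-n_1^-(\varrho+n_1^-)$.
- $\hat n_1\sigma_3(\hat n_1-1)$ has the diagonal entries $-n_1^-(\varrho+2n_1^+)$ and $n_1^+(\varrho+2n_1^-)$.

The $z$ integration then shows that $\mathcal D_2Y_0$ has the same matrix form as $V$, with $\hat\varepsilon$ replaced by $\check\varepsilon$ and with coefficients

$$
b_T(\alpha,\beta)=1-2\bar\alpha\beta\,j(\bar\alpha,\bar\beta),\qquad
b_L(\alpha,\beta)=\bar\alpha\,[1+4\alpha\,j(\bar\alpha,\bar\beta)].
\tag{16}
$$

Emission from the antiquark gives the same functions with conjugate arguments. The angle-independent part of $H$ therefore has coefficients

$$
\begin{aligned}
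h_T&=\frac{m^2+\alpha\bar\beta\,v_T}{\mathcal D_1\mathcal D_2}+\frac{b_T(\alpha,\beta)}{\mathcal D_2}+\frac{b_T(\bar\beta,\bar\alpha)}{\mathcal D_1},\\
h_L&=\frac{m^2+\alpha\bar\alpha\,v_L}{\mathcal D_1\mathcal D_2}+\frac{b_L(\alpha,\beta)}{\mathcal D_2}+\frac{b_L(\bar\alpha,\bar\beta)}{\mathcal D_1}.
\end{aligned}
\tag{17}
$$

Tracing with $\hat p_1/2$ and $\hat p_2/2$, its square summed over polarisations is

$$
\|h\|^2=\tfrac12\bar\alpha\beta\,|h_T|^2+\tfrac14\beta\bar\beta\,|h_L|^2+(\alpha\leftrightarrow\beta).
$$

For the remainder we need the full square of $Y$. We use

$$
\sum_\varepsilon\check\varepsilon^\dagger\hat n_1\check\varepsilon=2\check n_1+\hat n_1,\qquad
(\hat n_1-1)(2\check n_1+\hat n_1)(\hat n_1-1)=2\check n_1+\varrho^2\hat n_1 .
$$

These give

$$
|\mathcal D_2|^2\sum_\varepsilon\overline{|u^\dagger Yv|^2}
=\mu_2\left[\int_0^1\!dz\,\frac{z\alpha\bar\alpha+(1-z)\beta\bar\beta}{\varrho^2}+\frac\kappa4\right].
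$$

Integrating and subtracting the projected part leaves

$$
R(\alpha,\beta)=\mu_2\Big[1+(\mu_1-\mu_2)f(\bar\alpha,\bar\beta)+\frac\kappa4\Big]-\|b\|^2\ \ge0 .
\tag{18}
$$

**The cross-section.** Each decay phase space supplies $dp_i^2/16\pi^2$. With the coupling $(32\pi^2)^2$ from (3), this leaves a factor 4. For a stable quark the corresponding polarisation sum is $4(1+2M^2)$, and the cross-section is $(8\pi\alpha_s^2/27s)\sqrt\lambda\,(1+2M^2)$. Since $d\mu_1d\mu_2=\sqrt\lambda\,d\alpha\,d\beta$, we arrive at

$$
\boxed{\;
\hat\sigma_S^{q\bar q}=B_iB_j\,\frac{8\pi\alpha_s^2}{27s}\int_0^1\!d\alpha\!\int_0^\alpha\!d\beta\,(\alpha-\beta)^2
\left[\|h\|^2+\frac{R(\alpha,\beta)}{|\mathcal D_2|^2}+\frac{R(\bar\alpha,\bar\beta)}{|\mathcal D_1|^2}\right]}
\tag{19}
$$

This holds at any width, above and below the pair threshold. The integrand gives the joint distribution of the two invariant masses.

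### 4.2 Validation

Three analytic checks test different parts of the calculation.

1. *Current conservation.* For $\varepsilon=k$, Eq. (8) turns the first term of (14) into $G(-p_2)-G(p_1)$. The Dirac equations turn the other two into $-G(-p_2)$ and $G(p_1)$, so the sum vanishes.
2. *Unitarity.* By (10) and (11), the coefficients of $\ln\mu_1$ in $\alpha\bar\beta v_T$ and $\alpha\bar\alpha v_L$ are $\mu_1b_T$ and $\mu_1b_L$. The cut of the loop thus reproduces the independent phase-space integrals (16).
3. *Narrow width.* As $\gamma\to0$, we have $v_{T,L}\simeq\pi/\gamma$, $m^2\simeq\pi M^2/\gamma$ and $|\mathcal D_i|^{-2}\to\gamma\,\delta(\mu_i-M^2)/(\pi M^2)$. The integral in (19) tends to the NWA value $\sqrt{1-4M^2}\,(1+2M^2)$.

The vertex (15) cannot be inferred from the propagator. Suppose that the scalar carries the colour in the unobserved channels, and that the fermion is neutral. The bubble becomes $-2\int[d\ell]\,\hat\ell/[\ell^2(P+\ell)^2]$, which leaves (5) unchanged. Its transverse vertex, however, is

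$$
z_0\hat\varepsilon+2\hat\varepsilon\int d^2x\,(1/\epsilon-\ln\Delta)=\hat\varepsilon\,(L_s-\Omega+1).
$$

The coefficient exceeds $v_T$ by $2+2\bar\alpha\beta I_1>0$. No prescription that constructs the vertices from the line shape can be correct for both theories.

## 5 Extra $T$ quark production in gluon fusion

### 5.1 Large width effects on the signal at parton level

Choose gluon momenta whose only nonzero components are $k_1^+=k_2^-=1$, and transverse polarisations. Let $p_t=p_1-k_1$, $t=p_t^2$ and $L_t=L(t)$. The transverse momentum of $p_1$ satisfies

$$
|p_\perp|^2=-t-(\mu_1-t)(\mu_2-t).
$$

The three-gluon vertex supplies the current $\varepsilon_{12}=(\varepsilon_1\cdot\varepsilon_2)(k_2-k_1)$. Gluons attached to the light quarks give

$$
\begin{aligned}
u_1^\dagger&=-u^\dagger\check\varepsilon_1G_0(n_1-k_1),&
u_{12}^\dagger&=-(u_1^\dagger\check\varepsilon_2+u^\dagger\check\varepsilon_{12})G_0(n_1-k),\\
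v_2&=-G_0(k_2-n_2)\check\varepsilon_2v,&
v_{12}&=-G_0(k-n_2)(\check\varepsilon_1v_2+\check\varepsilon_{12}v).
\end{aligned}
$$

Expanding (3) to second order in the gluon field, with colour generators $\mathsf t^a$, we find

$$
\mathcal M=-32\pi^2g_s^2\sqrt{B_iB_j}\,\big[\mathsf t^{a_1}\mathsf t^{a_2}\mathcal A(1,2)+\mathsf t^{a_2}\mathsf t^{a_1}\mathcal A(2,1)\big],
$$

$$
\mathcal A(1,2)=(u^\dagger G_1U_1-u_1^\dagger)\,G_t\,(U_2G_2v-v_2)-u^\dagger G_1U_{12}G_2v+u_{12}^\dagger G_2v+u^\dagger G_1v_{12}.
\tag{20}
$$

Here $G_1,G_t,G_2$ are the propagators (5) at $p_1,p_t,-p_2$. The vertices $U_1=U(p_1,p_t;\varepsilon_1)$ and $U_2=U(p_t,-p_2;\varepsilon_2)$ follow from (6) and (9). The two-gluon vertex is

$$
U_{12}=W+m^2G_0(p_1)\big[\check\varepsilon_1G_0(p_t)\check\varepsilon_2-\check\varepsilon_{12}\big]G_0(p_2),
$$

$$
W=2\big\langle\hat r_1\check\varepsilon_1\hat r\,\check\varepsilon_2\hat r_2\big\rangle+V(p_1,-p_2;\varepsilon_{12}),\qquad
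\langle X\rangle=\int\frac{[d\ell]\,X}{\ell^2\,r_1^2\,r^2\,r_2^2},
\tag{21}
$$

with $r=\ell+p_t$, $r_1=r+k_1$ and $r_2=r-k_2$. It remains to compute $W$.

We label $\check\varepsilon=\sqrt2e_{12}$ by $\uparrow$ and $\check\varepsilon=\sqrt2e_{21}$ by $\downarrow$, and set $f_i=f(\mu_i,t)$. Physical values $t<0$ are reached through $t\to t+i0$. The reduction rests on

$$
r^+=r^2-r_2^2,\qquad r^-=r_1^2-r^2 .
\tag{22}
$$

### 5.2 Equal gluon helicities

For $\uparrow\downarrow$ we have $\check\varepsilon_1\hat r\check\varepsilon_2=2r^+\check k_1$. By (22), the box term of (21) is a difference of triangles:

$$
-2V(p_1,-p_2;k_1)+2V(p_1,p_t;k_1)+4f_1\hat p_1e_{11}.
$$

The last term comes from writing $r_2=r-k_2$ in the second triangle.

Now $\varepsilon_{12}=k_1-k_2$, so the vertices with three off-shell legs combine into $-V(p_1,-p_2;k)$. This is fixed by the Ward identity (8). The case $\downarrow\uparrow$ is analogous, with $\check\varepsilon_1\hat r\check\varepsilon_2=2r^-\check k_2$. Only logarithms survive:

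$$
\begin{aligned}
W_{\uparrow\downarrow}&=\hat p_1L_1-\hat p_2L_2-2\hat p_tL_t+4f_1\,\hat p_1e_{11},\\
W_{\downarrow\uparrow}&=\hat p_1L_1-\hat p_2L_2-2\hat p_tL_t-4f_2\,e_{22}\hat p_2 .
\end{aligned}
\tag{23}
$$

### 5.3 Opposite gluon helicities

In this case $\varepsilon_{12}=0$. The box numerators for $\uparrow\uparrow$ and $\downarrow\downarrow$ are, respectively,

$$
2\begin{pmatrix}r^-r_\perp^2&-r^+r^-r_\perp\\-r_\perp^3&r^+r_\perp^2\end{pmatrix},\qquad
2\begin{pmatrix}(r^--1)r_\perp^{*2}&-r_\perp^{*3}\\-(r^++1)(r^--1)r_\perp^*&(r^++1)r_\perp^{*2}\end{pmatrix}.
$$

Let $\delta_4=\delta+t\,x_0x_t$, where $x_t$ is the fourth Feynman parameter, and define $J_n=\int d^3x\,x_0^n/\delta_4^2$. The loop shift sends $r_\perp\to\ell_\perp+x_0p_\perp$, and powers of $\ell_\perp$ alone average to zero. Using (22), for $n\ge1$,

$$
\langle r_\perp^n\rangle=p_\perp^nJ_n,\qquad
\langle r^-r_\perp^n\rangle=p_\perp^n\Big(\frac{f_2}{n}-I_n\Big),\qquad
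\langle r^+r_\perp^n\rangle=p_\perp^n\Big(I_n-\frac{f_1}{n}\Big).
\tag{24}
$$

To reduce the $J_n$, set $\tau=\kappa+2t$ and apply Gauss's theorem twice. First use the radial field centred at $x_t=1$, acting on $x_0^{n-1}/\delta_4$. Then use the constant field

$$
\partial_0+(t-\mu_2)\partial_1+(t-\mu_1)\partial_2-\tau\partial_t,
$$

acting on $x_0^n/\delta_4$. This field is tangent to the simplex and maps $\delta_4$ to $t+2|p_\perp|^2x_0$. With $Z_n=n\int d^3x\,x_0^{n-1}/\delta_4$, the two identities are

$$
tJ_n+Z_n=I_{n-1},\qquad
tJ_n+2|p_\perp|^2J_{n+1}=Z_n-\tau I_n-\frac1n\ln\frac{\mu_1\mu_2}{t^2}.
$$

Eliminating $Z_n$ gives the recursion

$$
|p_\perp|^2J_{n+1}+tJ_n=F_n\equiv\frac12\Big[I_{n-1}-\tau I_n-\frac1n\ln\frac{\mu_1\mu_2}{t^2}\Big].
\tag{25}
$$

The one numerator not covered by (24) follows from $r^+r^-=r^2+r_\perp r_\perp^*$:

$$
\langle r^+r^-r_\perp\rangle=p_\perp\big(I_1+|p_\perp|^2J_3-Z_2\big)=p_\perp F_2 .
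$$

To start the recursion we use the known scalar integrals [16]. Let $E(x)=x^{-\epsilon}/\epsilon^2$ and drop their common normalisation. The one-mass triangle is $E(1)$, the two-mass triangles are $[E(\mu_i)-E(t)]/(\mu_i-t)$, and the box is

$$
t\langle1\rangle=2[E(1)+E(t)-E(\mu_1)-E(\mu_2)]+E(\mu_1\mu_2)-2\sum_i{\rm Li}_2\Big(1-\frac{\mu_i}t\Big)-\ln^2t .
$$

Inserting $\ell^2=(r-p_t)^2$ into $\langle\,\cdot\,\rangle$ and using (22) gives

$$
2|p_\perp|^2J_1=E(1)-t\langle1\rangle-\tau I_0-\sum_i[E(\mu_i)-E(t)].
$$

The poles in $\epsilon$ cancel, leaving

$$
2|p_\perp|^2J_1=2\sum_i{\rm Li}_2\Big(1-\frac{\mu_i}t\Big)+\ln^2t-\ln\mu_1\ln\mu_2-\tau I_0 .
\tag{26}
$$

The vertices are therefore

$$
W_{\uparrow\uparrow}=4\begin{pmatrix}p_\perp^2(\tfrac12f_2-I_2)&-p_\perp F_2\\-p_\perp^3J_3&p_\perp^2(I_2-\tfrac12f_1)\end{pmatrix},
\tag{27}
$$

$$
W_{\downarrow\downarrow}=4\begin{pmatrix}p_\perp^{*2}(\tfrac12f_2-I_2-J_2)&-p_\perp^{*3}J_3\\-p_\perp^*(F_2+f_1+f_2-2I_1-J_1)&p_\perp^{*2}(I_2-\tfrac12f_1+J_2)\end{pmatrix}.
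\tag{28}
$$

Equations (20), (23), (27) and (28) give the exact gluon-fusion amplitude in terms of logarithms and dilogarithms. All the loop vertices are infrared finite. The collinear enhancements found in [1] come from the light-quark propagators in (20), and require the usual cuts.

As a check, the $(1,2)$ entry of the box term for $\uparrow\downarrow$ is $-4p_\perp^*F_2$, while (7) gives $2p_\perp^*(I_1-\tau I_2)$ for the same entry of $V(p_1,-p_2;k_1-k_2)$. Their sum is $p_\perp^*\ln(\mu_1\mu_2/t^2)$, in agreement with (23).

## 6 Comparison with tree-level predictions

### 6.1 The resonant region

Consider quark annihilation at $p_1^2=p_2^2=M^2$ and $s\to4M^2$, so that $\alpha=\beta=1/2$. Here $I_0=8\ln2$, and (11) at $\lambda=0$ gives

$$
I_1=\tfrac{16}3\ln2-\tfrac43,\qquad \Omega=\tfrac13+\tfrac23\ln2 .
$$

It follows that $v_T=v_L=L(M^2)-c$, with $c=\frac{16}3\ln2+\frac23$. We also have $b_T=b_L=5/6$ and $R=1/48$.

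The CM scheme corresponds to $c=0$, with $m^2$ and $\mathcal D$ taken from (12). The ratio of the exact differential cross-section to the CM one is thus

$$
K_{\rm res}=\frac{\pi^2}{4/\gamma^2+5/9}\left[\frac{|2m^2-c+\frac83\mathcal D|^2}{|\mathcal D|^4}+\frac1{9|\mathcal D|^2}\right].
\tag{29}
$$

In this formula we use units $M=1$, in which (13) gives

$$
m^2=(\pi+\theta)\Big(\gamma+\frac1\gamma\Big),\qquad \mathcal D=\tfrac12\ln(1+\gamma^2)-\gamma(\pi+\theta)+i\pi .
$$

This ratio refers to one point of phase space and includes the displacement of the peak. Integrated rates follow from (19).

### 6.2 The low-energy tail

When all invariants are much smaller than $M^2$, the last term of (4) dominates and $\mathcal K^{-1}\to-\check P/m^2$. Similarly, $\mathcal K_{\rm CM}^{-1}\to-\gamma\check P/(\pi s_p)$. The two schemes give the same local operator with different coefficients. By (13),

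$$
\frac{\mathcal M}{\mathcal M_{\rm CM}}\to\frac{\pi s_p}{\gamma m^2}=\frac{\pi\cos\theta}{\pi+\theta}\,e^{-i\theta},\qquad
K_{\rm tail}=\left(\frac{\pi\cos\theta}{\pi+\theta}\right)^2 .
\tag{30}
$$

The factor $K_{\rm tail}$ multiplies the fully differential signal in every partonic channel, including those with first-generation mixing. It is below one at every width.

### 6.3 Interference with SM background

The total amplitude is the sum of the signal derived above and the SM tree amplitude. In the tail, and away from SM resonances, their spin-summed product is real apart from terms containing a Levi-Civita tensor. These terms drop out of reflection-symmetric observables.

The exact interference is then proportional to $1/m^2$, and the CM one to ${\rm Re}[\gamma/(\pi s_p)]$. Their ratio is

$$
K_{\rm int}=\frac{\pi}{\pi+\theta}.
\tag{31}
$$

The table evaluates the closed formulae (13) and (29)–(31).

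| $\Gamma/M$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|
| $\Lambda/\lvert s_p\rvert^{1/2}$ | $1\times10^7$ | $4\times10^3$ | 305 | 82 | 37 |
| $K_{\rm res}$ | 0.92 | 0.83 | 0.73 | 0.65 | 0.57 |
| $K_{\rm tail}$ | 0.93 | 0.85 | 0.77 | 0.69 | 0.61 |
| $K_{\rm int}$ | 0.97 | 0.94 | 0.92 | 0.89 | 0.87 |

## 7 Conclusions

We have solved the pair production and decay of a broad VLQ to all orders in its total width, in the limit of many decay channels. The solution consists of the annihilation cross-section (19) and the gluon-fusion amplitude (20), with every loop integral in closed form. It is gauge invariant, includes all resonant and non-resonant topologies, and needs no width prescription. At $\Gamma/M=0.4$, the largest value simulated in [1], it lies about 30–35% below the CM prediction in the two regions examined in Section 6.

The result has definite limits. It neglects QCD corrections and the masses of the decay products, and it assumes that a fermion carries the colour in each decay. The omitted Yukawa diagrams carry extra powers of the largest partial width, but we have not bounded their coefficients. The strict limit requires more light quarks than the SM contains. With SM channels alone, our formulae are a resummation that contains the complete one-loop Yukawa correction to the double pole.

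We have not computed hadronic rates or exclusion limits. For that purpose, the weight $|\mathcal M|^2/|\mathcal M_{\rm CM}|^2$ can be applied event by event to tree-level samples.
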